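\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,microtype,tikz}
\usepackage[letterpaper,hmargin=1.2in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\x}{\times}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Signature zero exotica from one torus exterior]
{Small signature zero exotica from one torus exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baykur's theorem that $\#_3(S^2\x S^2)$ and
$\#_3(\CP\#\CPb)$ each have infinitely many irreducible symplectic smoothings
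and infinitely many irreducible nonsymplectic ones. All our examples are
fillings of a single spin $4$--manifold with boundary $T^3$, which we show by
hand to be simply connected.
\end{abstract}

\maketitle

\section{Introduction}

Exotic smooth structures on the signature zero manifolds $\#_m(S^2\x S^2)$ and
$\#_n(\CP\#\CPb)$ were long known only when the number of summands is large,
as in the work of J.~Park~\cite{Park}. After a series of improvements by
several authors, Baykur and Hamada reached $m=11$ and $n=9$~\cite{BH}, and
Baykur has now reached $m=n=3$~\cite{Baykur}. The purpose of this note is to
give a simpler proof of his main theorem.

\begin{mainthm}[Baykur]\label{thm:main}
Let $Z$ be $\#_3(S^2\x S^2)$ or $\#_3(\CP\#\CPb)$. Up to diffeomorphism, there
are infinitely many irreducible symplectic $4$--manifolds homeomorphic to $Z$,
and infinitely many irreducible smooth $4$--manifolds homeomorphic to $Z$ that
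admit no symplectic form.
\end{mainthm}

\noindent Akhmedov, D.~Park and Yeung have since given another construction for
odd $m,n\ge5$~\cite{APY}. The preprint~\cite{Pencils} announces exotic examples
with one summand, obtained from pencils; we have not been able to compare its
details with ours. No result of these papers or of~\cite{Baykur} is used below.

The examples of~\cite{Baykur} come from Luttinger surgeries on nine tori in the
symplectic sum of $\Sigma_2\x\Sigma_2$, along its diagonal, with $T^4$. The
hard part is the fundamental group. It is computed there from based meridians
and longitudes, with one argument for the spin example and another for the
nonspin example, and the computation is then revisited in the exterior of a
torus to prepare for knot surgery.

We keep this model but change the surgeries, so that the torus $S$ which
switches the parity has \emph{simply connected exterior} $E$. One group
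calculation then serves every purpose. Two fillings of $E$ by $T^2\x D^2$ give
the two homeomorphism types, and fillings by a circle times a knot exterior
give the infinite families. The meridian of $S$ never enters the calculation,
and only two surgery relations do, both up to conjugacy and sign. We need
neither a system of dual surfaces nor a prior computation of $H_1$. Since $E$
is spin, irreducibility also follows for all the examples at once, without any
theorem on minimality.

We build $E$ in Section~\ref{sec:construction}, show that it is simply
connected and identify its two basic fillings in Section~\ref{sec:groups}, and
prove Theorem~\ref{thm:main} in Section~\ref{sec:families}.

\subsection*{Conventions}
Loops are composed from left to right, and $[g,h]=ghg^{-1}h^{-1}$. Thus, in a
bundle, $ghg^{-1}$ is obtained by sliding the fiber loop $h$ \emph{backwards}
along $g$. We write $\nu$ for a thin open tubular neighborhood and $\eu$ for
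the Euler characteristic. A $4$--manifold is irreducible if in each of its
splittings as a connected sum one summand is a homotopy sphere. We use
symplectic sums as in~\cite{Gompf} and Luttinger surgery as in~\cite{ADK}.
From now on, subscripts on $\Sigma$ are labels and do not indicate the genus.

\subsection*{Attribution and methodology}
Much is borrowed from~\cite{Baykur}: the model, its surgered $T^4$ summand,
the positions of our three Lagrangian tori, and the test for parity. So is the
plan of first killing the diagonal meridian, by trapping the loop $q$ in a
suitable subgroup, and then showing that two base loops are central. Viewing
Luttinger surgeries as regluings along hypersurfaces comes
from~\cite{ADK}; see also~\cite[Section~2]{Fake}. What we add is the choice of
monodromy~\eqref{eq:monodromy}, the proof that $E$ itself is simply connected,
and the shortcuts this allows. This note was written by an AI system. No step
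relies on a computer calculation.

\section{The construction}\label{sec:construction}

Let $\Sigma_1,\Sigma_2$ be two copies of $T^2=\R^2/\Z^2$ with the open disk of
radius $1/10$ about the origin removed. Glue them by the identity of the
boundary circle $C$ to get a genus--$2$ surface $\Sigma$, oriented by
$\Sigma_1$. We use the coordinates $(x,y)$ on both halves and call $y$ the
\emph{height}; see Figure~\ref{fig:curves}.

Put $o=(-1/5,-1/5)$, let $\ell$ be the straight segment from the origin to
$o$, and take $*=\ell\cap C$ as base point. The loops $p$ and $q$ in $\Sigma_1$
follow $\ell$ out to $o$, go once around the horizontal and the vertical
circle, respectively, in the positive direction, and return along $\ell$. Let
$r,s$ be their copies in $\Sigma_2$, and set
\[
 \delta=[p,q],\qquad \eps=[r,s],\qquad
 p'=qpq^{-1}=\delta^{-1}p,\qquad q'=pqp^{-1}=\delta q .
\]
Both $\delta$ and $\eps$ represent $C$, oriented counterclockwise.

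Let $\alpha$ and $\beta$ be the doubles of the arcs $y=0$ and $x=0$. These
circles are disjoint, and $q,s$ miss $\beta$. Let $\gamma_i$ and $\alpha_i$ be
the horizontal circles in $\Sigma_i$ at heights $1/4$ and $1/2$. The curves
$\alpha_1,\alpha_2,\alpha$ cut $\Sigma$ into two open pairs of pants. One of
them, $R$, contains $p$ and $r$. The other, $R'$, contains $\gamma_1$ and
$\gamma_2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=4.8cm,y=4.8cm,font=\small]
 \fill[black!9] (-.35,-.35) rectangle (.65,0);
 \fill[black!9] (-.35,.5) rectangle (.65,.65);
 \draw[black!50] (-.35,-.35) rectangle (.65,.65);
 \draw[thick] (-.35,0)--(.65,0) node[right] {$\alpha$};
 \draw[thick] (-.35,.5)--(.65,.5) node[right] {$\alpha_1$};
 \draw[thick,dashed] (-.35,.25)--(.65,.25) node[right] {$\gamma_1$};
 \draw[thick,dashed] (0,-.35)--(0,.65) node[above] {$\beta$};
 \filldraw[fill=white] (0,0) circle[radius=.1];
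 \draw[->] (-.35,-.2)--(.65,-.2) node[right] {$p$};
 \draw[->] (-.2,-.35)--(-.2,.65) node[above] {$q$};
 \draw (-.2,-.2)--(-.0707,-.0707);
 \fill (-.2,-.2) circle[radius=1.4pt] node[below left] {$o$};
 \fill (-.0707,-.0707) circle[radius=1.4pt];
 \node at (-.03,-.03) {$*$};
 \node at (.125,.115) {$C$};
 \node at (.42,-.1) {$R$};
 \node at (.42,.125) {$R'$};
\end{tikzpicture}
\caption{The half $\Sigma_1$, with opposite sides identified and $R$ shaded.
The picture of $\Sigma_2$ is the same, with $r,s,\gamma_2,\alpha_2$ in place of
$p,q,\gamma_1,\alpha_1$.}
\label{fig:curves}
\end{figure}

Our first summand is a surface bundle. The formulas
\begin{equation}\label{eq:monodromy}
\begin{aligned}
 \varphi(p)&=\delta\,pq^{-1}\delta^{-1}, &\qquad
 \varphi(q)&=\delta\,p'\delta^{-1}=pp'p^{-1},\\
 \psi(r)&=\eps^{-1}rs\,\eps, &
 \psi(s)&=\eps^{-1}r^{-1}\eps
\end{aligned}
\end{equation}
define automorphisms of $\pi_1(\Sigma_1)$ and $\pi_1(\Sigma_2)$ fixing $\delta$
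and $\eps$. They are therefore induced by products of Dehn twists
$\varphi,\psi$ supported in the interiors of $\Sigma_1,\Sigma_2$, respectively,
which we take to preserve an area form on $\Sigma$. Cut $\Sigma\x\Sigma$ along
$\gamma_1\x\Sigma$ and $\gamma_2\x\Sigma$. Reglue it so that $\psi$ is applied
to the second coordinate when the first crosses $\gamma_1$ upwards, and
$\varphi$ is applied when the first crosses $\gamma_2$ upwards.

The result is a $\Sigma$--bundle $W$ over the first factor, with $\eu(W)=4$
and, by Novikov additivity, $\sigma(W)=0$. It inherits the product symplectic
form. The regluings are trivial near the section $\Sigma\x\{*\}$ and near the
diagonal $\Delta$, so $\Delta$ is a symplectic surface of square $-2$ in $W$.
The three Lagrangian tori
\[
 T_1=\alpha_1\x\gamma_1,\qquad T_2=\alpha_2\x\gamma_2,\qquad S=\alpha\x\beta
\]
are disjoint from one another, from $\Delta$, and from $\Sigma\x\{*\}$.

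Our second summand is a nilmanifold. Give $T^2\x T^2$ the form
$dx_1\wedge dy_1-dx_2\wedge dy_2$. Choose a smooth function
$\chi\colon\R\to\R$ vanishing on $[-1/4,1/4]$ with $\chi(y+1)=\chi(y)+1$. Near
the $3$--torus $x_1=1/2$, the maps
\begin{align*}
 h_1(x_1,y_1,x_2,y_2)&=\bigl(x_1,\ y_1+\chi(y_2),\
                        x_2+(x_1-\tfrac12)\chi'(y_2),\ y_2\bigr),\\
 h_2(x_1,y_1,x_2,y_2)&=\bigl(x_1,\ y_1,\ x_2,\ y_2+\chi(x_2)\bigr)
\end{align*}
preserve the form. Cut along this $3$--torus and reglue so that
$h=h_2\circ h_1$ is applied as $x_1$ decreases through $1/2$. We get a
symplectic mapping torus $N$. Its fundamental group is generated by the
coordinate loops $u,v,w,z$ in the directions $x_1,y_1,x_2,y_2$, based at
$(o,o)$. Since $h_*$ sends $v,w,z$ to $v,wz,zv$,
\begin{equation}\label{eq:nil}
 z=[u,w],\qquad v=[u,z],\qquad [w,z]=1,\qquad
 v\text{ is central in }\pi_1(N).
\end{equation}
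In particular $H_1(N)=\Z^2$, and as $\eu(N)=0$ we have $H_2(N)=\Z^2$. The
symplectic tori $T^2\x\{0\}$ and $\{0\}\x T^2$ keep their product neighborhoods
in $N$ and form a hyperbolic pair. Hence $N$ is spin and $\sigma(N)=0$.

In the coordinates $\zeta_1=x_1+iy_1$, $\zeta_2=x_2-iy_2$, smooth the
intersection of these tori to $\zeta_1\zeta_2=\kappa(|\zeta|)$. Here $\kappa$
is a small nonincreasing cutoff function, a positive constant near $0$ and zero
beyond $1/10$. This gives a symplectic surface $\Theta\subset N$ of square $2$.
The circle $|\zeta_1|=|\zeta_2|$, on which $(x_1,y_1)=(x_2,y_2)$, cuts $\Theta$
into two halves, each projecting diffeomorphically onto the complement of a
round disk in one factor. After a radial rescaling, these projections identify
$\Theta$ with $\Sigma$, preserving orientation. The inclusion of $\Theta$ in
$N$ then sends $p,q,r,s$ to $u,v,w,z$.

We need just one relation in the exterior of $\Theta$. Put $k=rs$.

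\begin{lemma}\label{lem:lift}
Some lift of $k^{-1}prp^{-1}\in\pi_1(\Theta)$ to the circle bundle
$\partial\nu\Theta$ is nullhomotopic in $N\setminus\nu\Theta$.
\end{lemma}

\begin{proof}
Slide $w$ backwards along $u$. At the cut it becomes the graph
$y_2=-1/5+\chi(x_2)$, which is homotopic to $wz$ in $T^2\setminus\{0\}$.
Throughout, the first coordinate has height $-1/5$ and the second is nonzero.
Thus $uwu^{-1}=wz$ in $\pi_1(N\setminus\Theta)$.

It remains to move $u,w,z$ to lifts of $p,r,s$. The square $\ell\x\ell$ meets
$\Theta$ in the arc from $(o,0)$ to $(0,o)$ that is used to base $p,r,s$. Take
the part of the square between this arc and the corner $(o,o)$, together with
the cylinders swept out by $u,w,z$ as their constant coordinate runs down
$\ell$. Sliding along these moves the three loops simultaneously, in the
complement of $\Theta$, to based lifts of $p,r,s$.
\end{proof}

On the other side we need three point-pushing maps. The untwisted exterior
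$(\Sigma\x\Sigma)\setminus\nu\Delta$ fibers over the first factor. Its fiber
over $*$ is $\Sigma\setminus D$, for a small disk $D$ about $*$. Base it at the
point where $C$ enters $D$, and identify $\pi_1(\Sigma_i\setminus D)$ with
$\pi_1(\Sigma_i)$. The fiber group $F$ is then free on $p,q,r,s$, and the
boundary of $D$, which is the meridian of $\Delta$, is
\[
                 t=\delta\eps^{-1}=p\,(p')^{-1}\eps^{-1}.
\]
The group $\pi_1(\partial\nu\Delta)$, in which $t$ is central, acts on $F$ by
conjugation, $f\mapsto gfg^{-1}$.

\begin{lemma}\label{lem:push}
The elements $p,r,k$ of $\pi_1(\Delta)$ have lifts
$\tilde p,\tilde r,\tilde k\in\pi_1(\partial\nu\Delta)$ acting on $F$ as
follows. The lift $\tilde p$ acts on $\gen{p',r,s}$ as conjugation by $p$, and
sends $q$ to $pqp^{-1}t^{-1}$. The lifts $\tilde r$ and $\tilde k$ act on
$\gen{p,q}$ as conjugation by $r$ and by $k$, respectively.
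\end{lemma}

\begin{proof}
We use a standard fact: an automorphism of $F$ that fixes $t$ and induces the
identity on $\pi_1(\Sigma)$ is conjugation by a power of $t$. Indeed, by the
Dehn--Nielsen--Baer theorem it comes from a mapping class of
$\Sigma\setminus D$ rel boundary which becomes trivial on $(\Sigma,*)$, and
such a class is a power of the boundary twist; see~\cite[Chapter~5]{ZVC}
and~\cite[Proposition~3.19 and Chapter~8]{FM}.

A lift of $g\in\pi_1(\Delta)$ fixes $t$, and it induces conjugation by $g$ on
$\pi_1(\Sigma)$ because it maps to $(g,g)$ in $\pi_1(\Sigma\x\Sigma)$. By the
fact just recalled, \emph{every} automorphism of $F$ with these two properties
is the action of some lift of $g$. So it suffices to write one down. Consider
\[
 p\mapsto tpt^{-1},\qquad q\mapsto pqp^{-1}t^{-1},\qquad
 r\mapsto prp^{-1},\qquad s\mapsto psp^{-1}.
\]
This sends $p'$ to $pp'p^{-1}$, and hence sends $t=p\cdot(p')^{-1}\eps^{-1}$ to
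$tpt^{-1}\cdot tp^{-1}=t$. It is therefore onto, so it is an automorphism, and
modulo $t$ it is conjugation by $p$. This gives $\tilde p$. Exchanging $(p,q)$
with $(r,s)$ inverts $t$ and gives $\tilde r$. Since $[k,s]=\eps$, we may use
the basis $(k,s)$ in place of $(r,s)$, which gives $\tilde k$.
\end{proof}

Now rescale the form on $N$ so that $\Theta$ and $\Delta$ have equal area, and
take the symplectic sum
\[
                      M=W\mathbin{\#}_{\Delta=\Theta}N .
\]
Any identification of the normal circle bundles that reverses the fibers may be
used~\cite{Gompf}. As $k^{-1}prp^{-1}$ is primitive in $H_1(\Sigma)$, rotating
the fibers by a map $\Sigma\to S^1$ multiplies its lifts by any desired power
of $t$. We can thus match the nullhomotopic lift of Lemma~\ref{lem:lift} with
$\tilde k^{-1}t^{-1}\tilde p\,\tilde r\,\tilde p^{-1}$. With this gluing,
\begin{equation}\label{eq:gluing}
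       \tilde k\,\tilde p=t^{-1}\tilde p\,\tilde r
       \qquad\text{in }\pi_1(N\setminus\nu\Theta).
\end{equation}

The tori $T_1,T_2,S$ remain Lagrangian in $M$. Let $\mu_1,\mu_2,\mu$ be their
meridians, and let $\lambda_1,\lambda_2,\lambda$ be the push-offs of their
first factors $\alpha_1,\alpha_2,\alpha$ in the product framings, which are the
Lagrangian framings. Luttinger surgeries on $T_1$ and $T_2$ with new meridians
$\mu_i\lambda_i$ give a symplectic manifold $X$. A further Luttinger surgery on
$S$ with new meridian $\mu\lambda$ gives a symplectic manifold $X'$. Both are
fillings by $T^2\x D^2$ of
\[
                         E=X\setminus\nu S .
\]

\section{The torus exterior and its two fillings}\label{sec:groups}

We show that $G=\pi_1(E)$ is trivial in three steps. We first kill the meridian
$t$, then show that the fiber generates $G$, and finally rule out simple
quotients of $G$. Loops keep their names when regarded in $G$.

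\begin{lemma}\label{lem:meridian}
In $G$ we have $t=1$ and $q\in\gen{p,r,s}$.
\end{lemma}

\begin{proof}
The loops $p,r$ lie in $R$, over which there are no regluings and no tori. So
the formulas of Lemma~\ref{lem:push} for $\tilde p$ and $\tilde r$ hold in $G$.
For $\tilde k$ we claim that
\begin{equation}\label{eq:cross}
          \tilde k\,\varphi(q)\,\tilde k^{-1}=kqk^{-1}\qquad\text{in }G.
\end{equation}

Write $\tilde k=\tilde r\tilde s$, where $\tilde s$ is a loop over $s$. Slide
the fiber loop $\varphi(q)$ backwards along $\tilde s$, letting the deleted
disk push the loop as it moves. Up to any given moment, this isotopy of the
fiber is supported near the part of $s$ traveled so far. In particular it
commutes with $\varphi$. As the height of the first coordinate falls from $4/5$
to $-1/5$, three things happen.
\begin{itemize}
\item At height $1/2$ we pass $T_2$, which meets the fiber in $\gamma_2$. Our
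loop misses $\gamma_2$, since it started in $\Sigma_1$ and the disk has not yet
reached $\gamma_2$.
\item At height $1/4$ we apply $\varphi^{-1}$. From here on, our loop is the
one obtained by sliding $q$ in the untwisted product.
\item At height $0$ we pass $S$, which meets the fiber in $\beta$. Our loop now
lies near $q\cup s$, so it misses $\beta$.
\end{itemize}
The homotopy thus takes place in $E$, and it ends at the image of $q$ under the
untwisted action of $\tilde s$. Conjugating by $\tilde r$ and using
Lemma~\ref{lem:push} gives~\eqref{eq:cross}.

Now conjugate $p'$ by the two sides of~\eqref{eq:gluing}. Since
$\tilde p\,p'\tilde p^{-1}=pp'p^{-1}=\varphi(q)$, the result is
\[
        kqk^{-1}=(t^{-1}p)\,rp'r^{-1}\,(t^{-1}p)^{-1}.
\]
Both $k=rs$ and $t^{-1}p=\eps p'$ lie in the subgroup $J=\gen{p',r,s}$ of $G$,
so $q\in J$. But $\tilde p$ acts on $J$ as conjugation by $p$, whereas it sends
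$q$ to $pqp^{-1}t^{-1}$. Hence $t=1$. Finally $p=\eps p'$, so $J=\gen{p,r,s}$.
\end{proof}

Since $t=1$, van Kampen's theorem lets us put $\nu\Delta$ and $\nu\Theta$ back
into the two summands when we compute in $G$. That is, with
$W^\circ=W\setminus(T_1\cup T_2\cup S)$, there are homomorphisms from
$\pi_1(W^\circ)$ and $\pi_1(N)$ to $G$ which agree on
$\pi_1(\Delta)=\pi_1(\Theta)$. The first is onto, because $\pi_1(\Theta)$
generates $\pi_1(N)$ and attaching $T^2\x D^2$ adds no generators.

Base $W^\circ$ at $(*,*)$. We have the loops $p,q,r,s$ in the fiber, where now
$\delta=\eps$. Their copies in the diagonal map to $u,v,w,z$, which
satisfy~\eqref{eq:nil}. Let $a,b,c,d$ be their copies in the section
$\Sigma\x\{*\}$.

\begin{lemma}\label{lem:generate}
The group $G$ is generated by $p,q,r,s$. The elements $a,c$ are central and are
conjugate to $[b,q]^{\pm1}$ and $[d,s]^{\pm1}$, respectively. Moreover,
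\begin{equation}\label{eq:diagonal}
             u=pa,\qquad v=qb,\qquad w=rc,\qquad z=sd .
\end{equation}
\end{lemma}

\begin{proof}
Let $H=\gen{p,q,r,s}\subset G$. The product $R\x\Sigma$ lies in $W^\circ$, so
$a,c$ centralize $H$, and $u=pa$, $w=rc$. For the same reason $\lambda_1$ and
$\lambda_2$ are conjugate to $a^{\pm1}$ and $c^{\pm1}$, and by the surgery
relations so are $\mu_1$ and $\mu_2$.

The square $q\x q$ is well defined in $W$, as $\psi$ fixes $q$ pointwise. It
misses $T_2$ and $S$, and it meets $T_1$ transversely in one point, where the
two heights are $1/2$ and $1/4$. Its boundary $[b,q]$ is therefore conjugate to
$\mu_1^{\pm1}$. The half of the square on which the second coordinate is ahead
of the first misses $T_1$, and gives $v=qb$. The square $s\x s$ gives the
corresponding statements for $[d,s]$ and $z$.

Next we check that $H$ and the section generate $G$. The parts of $W^\circ$
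over $\alpha_1,\alpha_2,\alpha$ are connected, since $\gamma_1,\gamma_2,\beta$
are nonseparating. Any loop can thus be made to cross them only at points of
the section. It is then a product of paths in the section and fiber loops over
$R$ or $R'$. A fiber loop over $R'$ is a product of loops in $\Sigma_1$ and
loops in $\Sigma_2$. The former slide into $R$ across $\alpha_2$ without
meeting $T_2$, and the latter across $\alpha_1$ without meeting $T_1$. Hence
$G=\gen{H,a,b,c,d}$.

By~\eqref{eq:nil}, $v$ and $z$ are words in $u,w$, so~\eqref{eq:diagonal} gives
$G=\gen{H,a,c}$. Thus $H$ is normal. It then contains $[b,q]$ and $[d,s]$, and
with them $a$ and $c$. So $G=H$, and $a,c$ are central.
\end{proof}

\begin{prop}\label{p:exterior}
The manifold $E$ is simply connected.
\end{prop}

\begin{proof}
If not, the finitely generated group $G$ has a nontrivial simple quotient, and
we compute in that quotient. In a simple group, abelian or not, \emph{a central
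commutator is trivial}. By Lemma~\ref{lem:generate} we therefore have
\[
          a=c=1,\qquad u=p,\qquad w=r,\qquad [b,q]=[d,s]=1 .
\]
The meridians $\mu_1,\mu_2$ have died too, so all relations of
$\pi_1(W\setminus S)$ are available.

Put $e=d^{-1}b$. Its projection $s^{-1}q$ crosses $\alpha$ only at the two
copies of $(-1/5,0)$. These crossings cancel across a bigon, the double of the
part of the triangle with vertices $0$, $o$, $(-1/5,0)$ outside $C$. So $e$ can
be homotoped to lie over $\Sigma\setminus\alpha$, and it acts on the whole
fiber group by its monodromy. Going backwards along $e$ we cross $\gamma_1$
downwards and $\gamma_2$ upwards, whence
\begin{equation}\label{eq:e}
   efe^{-1}=\varphi(f)\quad(f=p,q),\qquad\quad
   e^{-1}fe=\psi(f)\quad(f=r,s).
\end{equation}

The element $v=qb$ commutes with $q$, and by~\eqref{eq:nil} with $p$ and $r$.
As $d$ commutes with $s$, we have
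$b^{-1}sb=e^{-1}se=\delta^{-1}r^{-1}\delta$. Substituting $b=q^{-1}v$ and
$\delta q=q'$ gives
\begin{equation}\label{eq:s}
                       s=(q')^{-1}r^{-1}q' .
\end{equation}
Thus $p,q,r$ generate, and the commutator $v$ is central. So $v=1$.

The element $z=sd$ commutes with $s$, and now by~\eqref{eq:nil} with $p$ and
$r$. These three generate by Lemma~\ref{lem:meridian}, so the commutator
$z=[p,r]$ is central. So $z=1$ as well.

We now have $e=sq^{-1}$, and $e$ commutes with $\delta$ by~\eqref{eq:e}. Hence
\eqref{eq:s} becomes $r^{-1}=q'eq(q')^{-1}=q'\delta^{-1}e$. Since $r$ commutes
with $p$,
\[
   p=r^{-1}pr=q'\delta^{-1}\varphi(p)\,\delta\,(q')^{-1}
    =q'pq^{-1}(q')^{-1}=p\,(q')^{-1}.
\]
So $q'=1$, and therefore $q=\delta=1$. Then $p=\varphi(q)=eqe^{-1}=1$, and
$s=r^{-1}$ by~\eqref{eq:s}. The group is now cyclic, so $r=e^{-1}re=rs$, and
$s=r=1$. This contradicts its nontriviality.
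\end{proof}

\begin{remark}
The conjugations in~\eqref{eq:monodromy}, which are twists along $C$, were
chosen for this proof. The first makes $\varphi(q)$ the image of $p'$ under
$\tilde p$, so that the only fiber loop we must carry past $S$ in
Lemma~\ref{lem:meridian} is one that misses $\beta$. The second cancels the
first in the last display above.
\end{remark}

\begin{prop}\label{p:models}
The manifold $X$ is spin and homeomorphic to $\#_3(S^2\x S^2)$, while $X'$ is
homeomorphic to $\#_3(\CP\#\CPb)$.
\end{prop}

\begin{proof}
Both manifolds are simply connected by Proposition~\ref{p:exterior}. They share
the invariants $\eu(M)=4+0+4=8$ and $\sigma(M)=0$, so $b_2^+=b_2^-=3$. By
Freedman's theorem~\cite{Freedman}, it suffices to show that $X$ is spin and
$X'$ is not.

The unique spin structure on $\Sigma$ with Arf invariant one on each half is
preserved by $\varphi$ and $\psi$, so $W$ is spin. Choose spin structures on
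$W$ and $N$. Their restrictions to the gluing circle bundle are both bounding
on the fiber, so they differ by a class from $H^1(\Sigma;\Z_2)$. Changing the
structure on $W$ by the pullback of this class from the base, we obtain a spin
structure on $M$. If the initial choice on $N$ is changed by
$\xi\in H^1(N;\Z_2)$, the result changes by a class with values
$\xi(u),\xi(w)$ on $\lambda_1,\lambda_2$. These two values are arbitrary, since
$u,w$ form a basis of $H_1(N)$.

On the $3$--torus around each of $T_1,T_2,S$, let $\eta\in H^1(T^3;\Z_2)$ be
the difference between our spin structure and the translation invariant one.
The structure extends over a filling by $T^2\x D^2$ if and only if $\eta=1$ on
the meridian of that filling. In particular $\eta=1$ on $\mu_1,\mu_2,\mu$. By
the previous paragraph we can arrange that $\eta(\lambda_1)=\eta(\lambda_2)=0$.
Then $\eta(\mu_i\lambda_i)=1$, and $X$ is spin.

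The spin structure on $W$ induces one on the closed pair of pants
$\overline R\x\{\mathrm{pt}\}$, independent of the point chosen. The value of
$\eta$ on $\lambda_1$, $\lambda_2$ or $\lambda$ is zero exactly when the
corresponding boundary circle of $\overline R$ is nonbounding. A compact spin
surface has an even number of nonbounding boundary circles. Hence
$\eta(\lambda)=1$ and $\eta(\mu\lambda)=0$, and our spin structure on $E$ does
not extend over $X'$. Being simply connected, $E$ has no other, so $X'$ is not
spin.
\end{proof}

\section{Proof of Theorem~\ref*{thm:main}}\label{sec:families}

For a closed oriented simply connected $4$--manifold $Y$ with $b_2^+>1$, regard
the Seiberg--Witten invariant $\SW_Y$ as an element of the group ring
$\Z[H_2(Y)]$. Its finite support is the set of basic classes. We use four
standard facts about such manifolds.

\begin{enumerate}
\item[(i)] If $Y$ is symplectic, then some coefficient of $\SW_Y$ is
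$\pm1$~\cite{Taubes}.

\item[(ii)] Every basic class is orthogonal to every homologically essential
embedded torus of square zero, by the adjunction
inequality~\cite[Section~2.4]{GS}.

\item[(iii)] If $\SW_Y\ne0$ and $Y$ is reducible, then two basic classes differ
by $2x$ for some class $x$ with $x^2=-1$. Indeed, one summand is negative
definite by the vanishing theorem, its form is diagonal by Donaldson's theorem,
and the blow-up formula applies to it; see~\cite{KMT}
and~\cite[Section~2.4]{GS}.

\item[(iv)] Let $L\subset Y$ be a torus of square zero with simply connected
exterior. For a knot $K\subset S^3$, let $Y_K$ be obtained by replacing $\nu L$
with $S^1\x(S^3\setminus\nu K)$, gluing the longitude of $K$ to the meridian of
$L$. Then $Y_K$ is simply connected, its intersection lattice is naturally that
of $Y$, and
\[
                  \SW_{Y_K}=\SW_Y\cdot\Delta_K(\tau).
\]
Here $\Delta_K$ is the symmetrized Alexander polynomial and $\tau$ is the group
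element $2[L]$. If $Y$ and $L$ are symplectic and $K$ is fibered, then $Y_K$ is
symplectic. This is the knot surgery theorem of Fintushel and Stern~\cite{FS},
in the form given in~\cite[Section~2]{FStori}. By the results
of~\cite{MT,TaubesTori}, it requires no cusp neighborhood.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y$ be whichever of $X,X'$ is homeomorphic to $Z$, and let $L$ be the core
of $Y\setminus E$. This is a Lagrangian torus of square zero. As $H_1(E)=0$,
the sequence
\[
       H_2(E)\longrightarrow H_2(Y)\xrightarrow{\ \cdot[L]\ }\Z
       \longrightarrow 0
\]
is exact. So $[L]$ is primitive and, because $E$ is spin,
\begin{equation}\label{eq:even}
       \text{every class orthogonal to $[L]$ has even square.}
\end{equation}
Since $[L]\ne0$, a perturbation of the symplectic form makes $L$
symplectic~\cite[Lemma~1.6]{Gompf}.

For every knot $K$, the manifold $Y_K$ is homeomorphic to $Z$ by (iv) and
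Freedman's theorem. The group ring is a domain, so $\SW_{Y_K}\ne0$ by (i) and
(iv). By (ii) and (iv), all basic classes of $Y_K$ are orthogonal to $[L]$. A
class $x$ as in (iii) would then violate~\eqref{eq:even}. Thus every $Y_K$ is
irreducible.

Let $K_n$ be the $(2,2n+1)$ torus knot. It is fibered, so $Y_{K_n}$ is
symplectic. Let $K'_n$ be the $(n,1)$ cable of the knot $5_2$, so that
\[
               \Delta_{K'_n}(\tau)=2\tau^n-3+2\tau^{-n}.
\]
For large $n$, the translates of the support of $\SW_Y$ by $0$ and $\pm2n[L]$
are disjoint. Every coefficient of $\SW_{Y_{K'_n}}$ is then a multiple of $2$
or of $3$. The same holds for large $n$ with the opposite orientation, since
$b_2^-(Y)=3$ and (iv) applies equally to $\overline Y$ and the mirror knot. By
(i), these manifolds $Y_{K'_n}$ admit no symplectic form in either orientation.

In both families the Alexander polynomial has breadth $2n$. Restrict the
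formula in (iv) to a coset of $\Z\cdot2[L]$ on which $\SW_Y$ is nonzero. It
shows that the $n$-th manifold has two basic classes differing by $2j[L]$ with
$j\ge2n$. The largest divisibility of a difference of distinct basic classes is
an invariant of oriented diffeomorphism, and it therefore tends to infinity in
each family. A connected manifold has at most two orientations, so each family
contains infinitely many diffeomorphism types.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APY}
A.~Akhmedov, B.~D. Park, and S.-K. Yeung, \emph{Symplectic configurations on
Dolgachev surfaces and exotic four-manifolds}, arXiv:2612.04852.

\bibitem{ADK}
D.~Auroux, S.~K. Donaldson, and L.~Katzarkov, \emph{Luttinger surgery along
Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math.
Ann. \textbf{326} (2003), 185--203.

\bibitem{Fake}
R.~\.{I}. Baykur, \emph{Exotic $S^2\x S^2$ candidates that are just fake},
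arXiv:2610.04634.

\bibitem{Baykur}
R.~\.{I}. Baykur, \emph{Small exotic 4-manifolds with signature zero},
arXiv:2611.39081.

\bibitem{BH}
R.~\.{I}. Baykur and N.~Hamada, \emph{Exotic 4-manifolds with signature zero},
arXiv:2305.10908.

\bibitem{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton
Math. Ser., vol.~49, Princeton Univ. Press, 2012.

\bibitem{FS}
R.~Fintushel and R.~J. Stern, \emph{Knots, links, and 4-manifolds}, Invent.
Math. \textbf{134} (1998), 363--400.

\bibitem{FStori}
R.~Fintushel and R.~J. Stern, \emph{Tori in symplectic 4-manifolds}, Geom.
Topol. Monogr. \textbf{7} (2004), 311--333.

\bibitem{Freedman}
M.~H. Freedman, \emph{The topology of four-dimensional manifolds}, J.
Differential Geom. \textbf{17} (1982), 357--453.

\bibitem{Gompf}
R.~E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math.
(2) \textbf{142} (1995), 527--595.

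\bibitem{GS}
R.~E. Gompf and A.~I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad.
Stud. Math., vol.~20, Amer. Math. Soc., 1999.

\bibitem{KMT}
D.~Kotschick, J.~W. Morgan, and C.~H. Taubes, \emph{Four-manifolds without
symplectic structures but with nontrivial Seiberg--Witten invariants}, Math.
Res. Lett. \textbf{2} (1995), 119--124.

\bibitem{MT}
G.~Meng and C.~H. Taubes, \emph{$\underline{SW}=$ Milnor torsion}, Math. Res.
Lett. \textbf{3} (1996), 661--674.

\bibitem{Park}
J.~Park, \emph{The geography of spin symplectic 4-manifolds}, Math. Z.
\textbf{240} (2002), 405--421.

\bibitem{Taubes}
C.~H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math.
Res. Lett. \textbf{1} (1994), 809--822.

\bibitem{TaubesTori}
C.~H. Taubes, \emph{The Seiberg--Witten invariants and 4-manifolds with
essential tori}, Geom. Topol. \textbf{5} (2001), 441--519.

\bibitem{ZVC}
H.~Zieschang, E.~Vogt, and H.-D. Coldewey, \emph{Surfaces and planar
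discontinuous groups}, Lecture Notes in Math., vol.~835, Springer, 1980.

\bibitem{Pencils}
\emph{Exotic symplectic $S^2\x S^2$ and $\CP\#\CPb$ via pencils}, preprint,
arXiv:2612.33972.

\end{thebibliography}

\end{document}
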